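\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\inst}{{\mathrm{inst}}}
\newcommand{\pert}{{\mathrm{pert}}}
\newcommand{\tT}{{\tilde{T}}}
\newcommand{\ep}{\epsilon}
\newcommand{\va}{\vec{a}}
\newcommand{\linf}{{\ell_\infty}}
\newcommand{\define}{\stackrel{\mathrm{def}}{=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
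\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The Nekrasov conjecture via Hilbert schemes]
{The Nekrasov Conjecture for Toric Surfaces via Hilbert Schemes of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gasparim and Liu showed that the free energy of instantons on a noncompact
toric surface tends to $k$ times the Seiberg-Witten prepotential, where $k$
is the self-intersection number of the line at infinity. We give a short
proof, based on one application of localization to Hilbert schemes of points
on the compactified surface. It uses no formula for the weights at the fixed
points. It also proves, for arbitrary multiplicative classes, the analyticity
on $\bC^2$ that the original proof takes as input.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Nekrasov's conjecture \cite{Ne1} makes two assertions about the instanton
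partition function $Z$ of $\bC^2$. The first is that $-\ep_1\ep_2\log Z$ is
analytic at $\ep_1=\ep_2=0$. The second is that its value there is given by
the prepotential of Seiberg and Witten \cite{SW}. Proofs for various gauge
theories are due to Nekrasov-Okounkov \cite{NO}, Nakajima-Yoshioka
\cite{NY1,NY2}, Braverman-Etingof \cite{BE} and
G\"ottsche-Nakajima-Yoshioka \cite{GNY2}.

Starting from both assertions, Gasparim and Liu \cite{GL} extended the
conjecture to noncompact toric surfaces. Their method was later adapted to
ALE spaces in \cite[Section 7]{BPSS}. Here we give a shorter proof of their
theorem. Analyticity on $\bC^2$, analyticity on the toric surface, and the
comparison of the two limits all follow from one fact: Hilbert schemes of
points on a projective surface are smooth and compact.

\subsection{Partition functions}\label{sec:Z}
Let $X$ be a smooth projective toric surface over $\bC$, with torus $T_t$.
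Fix an invariant curve $\linf\cong\bP^1$ with $k=\linf\cdot\linf>0$, and put
$X_0=X\setminus\linf$. Call the fixed points on $\linf$ $q_0$ and $q_1$. Their
tangent weights, with the weight along $\linf$ listed first, have the form
$$
(w,u)\quad\text{and}\quad(-w,v),\qquad v=u-kw .
$$
Note that $w,u$ are linear coordinates on the Lie algebra of $T_t$.

For $d\in H^2(X;\bZ)$ with $d\cdot\linf=0$, consider torsion free sheaves $E$
on $X$ of rank $r$, with $c_1=d$ and $c_2=n$, which are locally free near
$\linf$ and are equipped with a trivialization of $E|_\linf$. They have a
smooth fine moduli space $\fM=\fM_{r,d,n}$ with tangent spaces
$\Ext^1(E,E(-\linf))$; see \cite{HL} and \cite[Sections 3, 4]{BM}. Its
dimension is $2rn+(1-r)d\cdot d$. The natural bundle $V$ on $\fM$ has fibers
$H^1(X,E(-\linf))$. The torus $\tT=T_t\times T_e$ acts, where
$T_e=(\bC^*)^r$ rescales the trivialization. The equivariant parameters are
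$\ep_1,\ep_2$ for $T_t$ and $\va=(a_1,\ldots,a_r)$ for $T_e$.

Let $A$ and $B$ be the multiplicative classes defined by nonzero meromorphic
functions $f$ and $g$ on $\bC$ which are holomorphic at $0$. The instanton
partition function is the sum over fixed points
$$
Z^\inst_{X_0,d}(\ep_1,\ep_2,\va;\Lambda)\define
\sum_{n\in\bZ}\Lambda^{\dim\fM_{r,d,n}}
\sum_{E\in\fM_{r,d,n}^{\tT}}\frac{A(T_E\fM)\,B(V_E)}{e(T_E\fM)} .
$$
All characteristic classes are equivariant, and $e$ is the Euler class. For
$X=\bP^2$ we must have $d=0$, and we get Nekrasov's function
$Z^\inst_{\bC^2}$, in which $\ep_1,\ep_2$ are the tangent weights at the
origin. The free energies are
$$
\cF^\inst_{X_0,d}\define-uv\log Z^\inst_{X_0,d},\qquad
\cF^\inst_{\bC^2}\define-\ep_1\ep_2\log Z^\inst_{\bC^2}.
$$

We fix masses and other parameters, and a generic $\va\in\bC^r$. For the
instanton part, generic means that the $a_i$ are distinct, $f$ has no zero or
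pole at $a_j-a_i$ for $i\ne j$, and $g$ has none at $a_i$. Let
$R=\bC\{\ep_1,\ep_2\}$ be the ring of convergent power series. As in
\cite{GL}, $\Lambda$ is a formal variable, and we call a series in $\Lambda$
{\em analytic} if its coefficients lie in $R$.

The logarithm needs a comment when $d\neq0$. If $Z^\inst_{X_0,d}\ne0$, let
$c_d\Lambda^N$ be its lowest term. Then $\log Z^\inst_{X_0,d}$ is
$N\log\Lambda+\log c_d$ plus a series in positive powers of $\Lambda$, with
$\log\Lambda$ treated as a symbol. We will see that $c_d\in R$. We call $d$
{\em admissible} if the logarithm makes sense at the origin, that is, if
$Z^\inst_{X_0,d}\neq0$ and $c_d(0,0)\ne0$. The class $d=0$ is always
admissible.

\subsection{Seiberg-Witten prepotential}\label{sec:SW}
The conjecture concerns four theories.
\begin{enumerate}
\item {\em 4d pure gauge theory}: $f=g=1$.
\item {\em 4d theory with $N_f$ fundamental hypermultiplets}: $f=1$ and
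$g(x)=\prod_{\nu=1}^{N_f}(x+m_\nu)$.
\item {\em 4d theory with an adjoint hypermultiplet}: $f(x)=x+m$ and $g=1$.
\item {\em 5d theory on a circle of circumference $\beta$}:
$f(x)=\frac{\beta x/2}{\sinh(\beta x/2)}$ and $g=1$.
\end{enumerate}
Each comes with a family of curves and a meromorphic differential. In theory
(1) these are $\Lambda^r(y+y^{-1})=P(z)$, with $P$ monic of degree $r$, and
$z\,dy/(2\pi\sqrt{-1}\,y)$. Taking the $A$-periods of the differential as
coordinates $\va$, one obtains $2\pi\sqrt{-1}$ times the $B$-periods as the
gradient of a function $\cF_0=\cF_0^\pert+\cF_0^\inst$. This is the
prepotential; we normalize it as in \cite{NO,GL}.

From the work on $\bC^2$ we use only the value of one limit, which we quote
as \cite{GL} does.

\begin{fact}[\cite{NO}; see also \cite{NY1,BE} for (1) and \cite{NY2,GNY2}
for (4)]\label{fact}
In theories \textup{(1)--(4)},
$$
\lim_{\hbar\to0}\cF^\inst_{\bC^2}(\hbar,-\hbar,\va;\Lambda)
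=\cF^\inst_0(\va,\Lambda).
$$
\end{fact}

This is used once, in Corollary \ref{cor:inst}, to express through periods a
limit on $\bC^2$ whose existence we will already have proved.

\subsection{Nekrasov conjecture}
The perturbative free energy $\cF^\pert_{X_0}$ is an explicit expression,
recalled in Section \ref{sec:pert}. The theorem of Gasparim and Liu
\cite[Theorems 5.21 and 6.7]{GL} is the following.

\begin{main}[Nekrasov conjecture for toric surfaces]
In each of the theories \textup{(1)--(4)}, and for every admissible $d$:
\begin{enumerate}
\item[(a)] $\cF^\inst_{X_0,d}$ is analytic near $\ep_1=\ep_2=0$, and
$\cF^\pert_{X_0}$ is a power series in $\ep_1,\ep_2$.
\item[(b)] Their values at $\ep_1=\ep_2=0$ are $k\cF_0^\inst$ and
$k\cF_0^\pert$, respectively.
\end{enumerate}
\end{main}

Admissibility is not stated in \cite{GL}, but is used there when a logarithm
is taken in Lemma 5.18. It costs no generality, because (a) fails for every
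$d$ that is not admissible. Such $d$ do exist (Appendix \ref{sec:adm}).
Theorem \ref{thm:inst} gives a form of the result that holds for all $d$.

The idea of the proof is as follows. Each fixed point $p$ of $X$ carries a
copy $Z_p$ of the partition function of $\bC^2$. We show that
\begin{equation}\label{eqn:idea}
\sum_{p}\xi|_p\,\log Z_p\quad
\text{is analytic for every }\xi\in H^*_{T_t}(X),
\end{equation}
because its derivative in $\log\Lambda$ is an expectation value on compact
Hilbert schemes of points. The instanton part follows by taking for $\xi$ the
classes of $X$, $\linf$ and $q_0$.

The proof in \cite{GL} computes the vertex and edge weights of $T\fM$ and
$V$. It then imports the analyticity of $\cF^\inst_{\bC^2}$ in order to turn
that function into a characteristic class, which is integrated over $X$. None
of these steps is needed here. As a result, the comparison theorem
\cite[Theorem 5.20]{GL}, which is conditional for general $A$ and $B$, holds
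without its analyticity hypothesis. This covers the $\chi_y$ genus and the
elliptic genus.

Several ingredients come from earlier work. The product formula of Section
\ref{sec:fixed} is a less explicit form of the master formula of
\cite{Ne2,NY1,GL}. Completing it by the two factors at infinity is an idea of
\cite{GL}, following \cite{Ne2}. G\"ottsche, Nakajima and Yoshioka
\cite{GNY1} wrote integrals of $\mu$-classes over products of Hilbert schemes
in terms of $\prod_pZ_p$, in rank two, and then used the Nekrasov conjecture
to evaluate them. A version for the $\chi_y$ genus in any rank, with the
resulting cancellation of poles in $\prod_pZ_p$, is
\cite[Proposition 1.3]{AKL}. Insertions of $\mu$-classes also underlie the
blowup equations, from which \cite{NY1,NY2} deduce analyticity on $\bC^2$. For
related structure results in rank one, see \cite{EGL,GM,WZ}. Our contribution
is to read the relation of \cite{GNY1} in the opposite direction, obtaining
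\eqref{eqn:idea}, and to deduce the theorem from it.

\subsection{Outline of the paper}
Section \ref{sec:fixed} factors the fixed point sum into local pieces.
Section \ref{sec:inst} proves \eqref{eqn:idea} and the instanton part, and
Section \ref{sec:pert} treats the perturbative part. Appendix \ref{sec:adm}
discusses admissibility and is not needed for the proof.

\section{Torus Fixed Points and Local Contributions}\label{sec:fixed}

We write $\chi(F,F')=\sum_s(-1)^s\Ext^s(F,F')$ and $\chi(F)=\chi(\cO_X,F)$,
regarded as virtual representations of $\tT$.

\subsection{Fixed points in the moduli spaces}
A fixed framed sheaf $E$ is $\tT$-equivariant. Its $T_e$-eigensheaves have
rank one, as one sees on $\linf$, so each is an ideal sheaf times a line
bundle. Thus the fixed points are the sheaves
\begin{equation}\label{eqn:E}
E=\bigoplus_{i=1}^r I_i\otimes L_i\ \subset\ L=\bigoplus_{i=1}^rL_i .
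\end{equation}
Here $I_i$ is the ideal of a $T_t$-invariant finite subscheme of $X_0$, the
$T_t$-equivariant line bundle $L_i$ is equivariantly trivial on $\linf$, and
$T_e$ acts on the $i$-th summand with weight $a_i$. There is exactly one such
$L_i$ for each class $D_i=c_1(L_i)$ orthogonal to $\linf$.

\begin{lm}\label{lm:chi}
At a fixed point, $T_E\fM=-\chi(E,E(-\linf))$ and $V_E=-\chi(E(-\linf))$.
\end{lm}

\begin{proof}
We must show that the terms of degree $0$ and $2$ vanish. Apply Serre duality
to the terms of degree $2$, and pass to double duals of the sheaves. Each of
the four spaces then embeds in a sum of spaces of sections of line bundles
whose degree on $\linf$ is $-\linf\cdot\linf=-k$ or
$(K_X+\linf)\cdot\linf=-2$. Such line bundles have no sections, since $\linf$
is nef.
\end{proof}

The bundle $L$ is itself a fixed point. Write its contribution to the
partition function as $\Lambda^{\delta(L)}l_L$, where
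$$
\delta(L)=\dim T_L\fM=-\sum_{i<j}(D_i-D_j)^2,\qquad
l_L=\frac{A(T_L\fM)B(V_L)}{e(T_L\fM)} .
$$
The intersection form is negative definite on $\ell_\infty^\perp$ by the
Hodge index theorem. So $\delta(L)\ge0$, and only finitely many $L$ have given
$c_1(L)$ and $\delta(L)$. The $T_e$-invariant part of $T_L\fM$ is
$-r\chi(\cO_X(-\linf))=r\chi(\cO_\linf)-r\chi(\cO_X)=0$. Hence each weight of
$T_L\fM$ specializes at $\ep_1=\ep_2=0$ to some $a_j-a_i\ne0$, and
\begin{equation}\label{eqn:l}
l_L\in R .
\end{equation}

\subsection{Local contributions}
Fix $L$. We now allow the subschemes in \eqref{eqn:E} to meet $\linf$. The
tuples $(I_1,\ldots,I_r)$ are then the $T_t$-fixed points of
$$
H\define\coprod_{n_1,\ldots,n_r\ge0}X^{[n_1]}\times\cdots\times X^{[n_r]}.
$$
The Hilbert scheme $X^{[n]}$ is smooth and projective \cite{Fo}, and its
tangent space at $I$ is $\chi(\cO_X,\cO_X)-\chi(I,I)$
\cite[Section 2]{EGL}. Its fixed points are finite in number, being given by
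monomial ideals in the toric charts.

We label a fixed point of $H$ by the sheaf $Q=L/E$, of finite length $|Q|$,
and set
\begin{equation}\label{eqn:T}
\cT_Q\define\chi(L,L)-\chi(E,E)=\chi(L,Q)+\chi(Q,L)-\chi(Q,Q).
\end{equation}
This has rank $2r|Q|$. Its $T_e$-invariant part is $T_QH$, which has no zero
weight. Its other weights specialize to differences $a_j-a_i$ with $i\neq j$.
So the following definition makes sense.

\begin{df}[local partition functions]
For a fixed point $p\in X^{T_t}$, put
$$
\wt(Q)\define\Lambda^{2r|Q|}\,\frac{A(\cT_Q)B(H^0(Q))}{e(\cT_Q)},\qquad
Z_p^L\define\sum_{\mathrm{supp}\,Q\subset\{p\}}\wt(Q)=1+O(\Lambda^{2r}).
$$
\end{df}

Each $Q$ is a direct sum of pieces $Q_p$ supported at the points
$p\in X^{T_t}$, and the pieces can be chosen independently. There are no Ext
groups between sheaves with disjoint supports, so \eqref{eqn:T} gives
\begin{equation}\label{eqn:mult}
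\wt(Q)=\prod_{p\in X^{T_t}}\wt(Q_p).
\end{equation}

\begin{pro}[product formula]\label{pro:product}
We have
\begin{equation}\label{eqn:product}
Z^\inst_{X_0,d}=\sum_{c_1(L)=d}\Lambda^{\delta(L)}\,l_L
\prod_{p\in X_0^{T_t}}Z^L_p .
\end{equation}
The local functions at infinity do not depend on $L$; they are
\begin{equation}\label{eqn:infty}
Z_{q_0}=Z^\inst_{\bC^2}(w,u,\va;\Lambda),\qquad
Z_{q_1}=Z^\inst_{\bC^2}(-w,v,\va;\Lambda).
\end{equation}
\end{pro}

\begin{proof}
If $Q$ is supported in $X_0$, then $\cO_X(-\linf)$ is equivariantly trivial
near its support. Substituting $E=L-Q$ in Lemma \ref{lm:chi} therefore gives
$$
T_E\fM=T_L\fM+\cT_Q,\qquad V_E=V_L+H^0(Q).
$$
So $E$ contributes $\Lambda^{\delta(L)}l_L\wt(Q)$, and \eqref{eqn:product}
follows from \eqref{eqn:mult}.

By the last expression in \eqref{eqn:T}, $Z_p^L$ can be computed in the chart
$\bC^2$ centered at $p$. It is thus a universal function of the weights of
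$T_pX$ and of $L|_p$. Formula \eqref{eqn:product} for $X=\bP^2$ says that this
function is $Z^\inst_{\bC^2}$. At $q_0$ and $q_1$ the weights of $L$ are
$\va$, which gives \eqref{eqn:infty}.
\end{proof}

\section{The Instanton Part}\label{sec:inst}

\subsection{Localization on Hilbert schemes}

\begin{pro}\label{pro:key}
For every $L$ and every $\xi\in H^*_{T_t}(X)$, the series
$$
S_L(\xi)\define\sum_{p\in X^{T_t}}\xi|_p\,\log Z_p^L
$$
is analytic.
\end{pro}

\begin{proof}
For an equivariant cohomology class $\mu$ on $H$, set
$$
\langle\mu\rangle\define\sum_{Q\in H^{T_t}}\mu|_Q\,\wt(Q).
$$
We first check that $\langle\mu\rangle$ is analytic. Let
$\pi\colon X\times H\to H$ be the projection and $\cI_i$ the universal ideal
sheaves, which are flat over $H$. Consider the following $T_t$-equivariant
$K$-theory classes and vector bundles on $H$:
$$
K_{ij}=\chi(L_i,L_j)
-R\pi_*R\mathcal{H}om(\cI_i\otimes L_i,\cI_j\otimes L_j),\qquad
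V_i=\pi_*(L_i\otimes\cO/\cI_i).
$$
Let $C_{ij}$, for $i\ne j$, and $B_i$ be the multiplicative classes defined by
the power series
$$
\frac{f(a_j-a_i+x)}{a_j-a_i+x}\qquad\text{and}\qquad g(a_i+x).
$$
The first series is invertible, so $C_{ij}$ is defined on $K$-theory. Then
$$
\Omega=A(TH)\prod_{i\ne j}C_{ij}(K_{ij})\prod_iB_i(V_i)
\ \in\ \prod_{s\geq0}H^{2s}_{T_t}(H;\bC)
$$
satisfies $\wt(Q)=\Lambda^{2r|Q|}\,\Omega|_Q/e(T_QH)$. Apply the localization
formula \cite{AB} in each degree. It shows that the coefficient of
$\Lambda^{2rn}$ in $\langle\mu\rangle$ is the integral of $\mu\,\Omega$ over
the components of $H$ with $\sum n_i=n$. These are compact, so the coefficient
lies in $\bC[[\ep_1,\ep_2]]$. By its definition it is also an element of $R$
divided by a product of linear forms. Hence it lies in $R$.

Now take
$$
\mu(\xi)\define\sum_{i=1}^r\pi_*\bigl(\ch_2(\cO/\cI_i)\cdot\xi\bigr).
$$
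An equivariant sheaf of finite length is filtered by skyscraper sheaves
$\cO_p$ twisted by characters, and each of these has $\ch_2=[p]$. Hence
$$
\mu(\xi)|_Q=\sum_{p\in X^{T_t}}|Q_p|\;\xi|_p .
$$
The operator $\theta=\frac{1}{2r}\Lambda\frac{\partial}{\partial\Lambda}$
multiplies $\wt(Q_p)$ by $|Q_p|$. So \eqref{eqn:mult} gives
$$
\langle1\rangle=\prod_pZ_p^L,\qquad
\langle\mu(\xi)\rangle
=\sum_p\xi|_p\,(\theta Z^L_p)\prod_{p'\ne p}Z^L_{p'}
=\langle1\rangle\cdot\theta S_L(\xi).
$$
Since $\langle1\rangle=1+O(\Lambda)$ is a unit of $R[[\Lambda]]$, the series
$\theta S_L(\xi)$ is analytic. So is $S_L(\xi)$, as its coefficient of
$\Lambda^0$ is zero.
\end{proof}

\subsection{Nekrasov conjecture: instanton part}

\begin{thm}\label{thm:inst}
Let $A$ and $B$ be any multiplicative classes as in Section \ref{sec:Z}.
\begin{enumerate}
\item[(i)] $\cF^\inst_{\bC^2}$ is analytic.
\item[(ii)] For every $d$,
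$$
Z^\inst_{X_0,d}=W_d\,\exp\Bigl(-\frac{G}{uv}\Bigr),
$$
where $W_d\in R[[\Lambda]]$, the series $G\in\Lambda R[[\Lambda]]$ does not
depend on $d$, and $G=k\cF^\inst_{\bC^2}$ at $\ep_1=\ep_2=0$.
\item[(iii)] If $d$ is admissible, then $\cF^\inst_{X_0,d}$ is analytic, and
it equals $k\cF^\inst_{\bC^2}$ at $\ep_1=\ep_2=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition \ref{pro:key} three times. With $\xi=[q_0]$, it shows
that
$$
wu\log Z_{q_0}=-\cF^\inst_{\bC^2}(w,u,\va;\Lambda)
$$
is analytic. This is (i), because $w,u$ are coordinates.

With $\xi=[\linf]$, it shows that $S=u\log Z_{q_0}+v\log Z_{q_1}$ is analytic.
Since $uv=u^2-kwu$, we have
$$
G\define uv\log(Z_{q_0}Z_{q_1})=k\,\cF^\inst_{\bC^2}(w,u,\va;\Lambda)+uS .
$$
So $G$ is analytic and has the stated value at the origin.

With $\xi=1$, together with \eqref{eqn:l} and \eqref{eqn:product}, it shows
that
$$
W_d\define Z^\inst_{X_0,d}\,Z_{q_0}Z_{q_1}
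=\sum_{c_1(L)=d}\Lambda^{\delta(L)}\,l_L\exp S_L(1)
$$
is analytic. This proves (ii).

The series $W_d$ and $Z^\inst_{X_0,d}$ have the same lowest term
$c_d\Lambda^N$, so $c_d\in R$. If $d$ is admissible, then $\Lambda^{-N}W_d$ is
a unit of $R[[\Lambda]]$, and $\log W_d$ is analytic. Now (iii) follows from
$\cF^\inst_{X_0,d}=G-uv\log W_d$.
\end{proof}

\begin{cor}[Nekrasov conjecture: instanton part]\label{cor:inst}
In theories \textup{(1)--(4)}, for admissible $d$, the series
$\cF^\inst_{X_0,d}$ is analytic and
$$
\lim_{\ep_1,\ep_2\to0}\cF^\inst_{X_0,d}(\ep_1,\ep_2,\va;\Lambda)
=k\,\cF_0^\inst(\va,\Lambda).
$$
\end{cor}

\begin{proof}
By (i), the value of $\cF^\inst_{\bC^2}$ at the origin is the limit in Fact
\ref{fact}. Apply (iii).
\end{proof}

\begin{rem}
Theorem \ref{thm:inst} also holds when $f$ and $g$ are nonzero formal power
series. Keep $\va$ as a variable and replace $R$ by $K[[\ep_1,\ep_2]]$, where
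$K$ is the fraction field of $\bC[[\va]]$. The proof is the same, without the
convergence step.
\end{rem}

\section{The Perturbative Part}\label{sec:pert}

This part is a short computation with explicit functions. The proof of Theorem
\ref{thm:pert} is essentially the one in \cite[Section 6]{GL}, and we include
it for completeness.

\subsection{Regularization}
In the 4d theories one uses the function \cite[Appendix A]{NO}
$$
\gamma_{\ep_1,\ep_2}(x)=\frac{d}{ds}\Big|_{s=0}\frac{\Lambda^s}{\Gamma(s)}
\int_0^\infty\frac{t^{s-1}e^{-tx}\,dt}{(e^{\ep_1t}-1)(e^{\ep_2t}-1)} .
$$
In the 5d theory it is replaced by
\begin{align*}
\gamma_{\ep_1,\ep_2}(x)={}&\frac{1}{2\ep_1\ep_2}
\Bigl(-\frac\beta6\Bigl(x+\frac{\ep_1+\ep_2}2\Bigr)^3
+x^2\log(\beta\Lambda)\Bigr)\\
&+\sum_{n\ge1}\frac1n\,
\frac{e^{-\beta nx}}{(e^{\beta n\ep_1}-1)(e^{\beta n\ep_2}-1)} .
\end{align*}
As in \cite[Section 1.2]{GNY1}, these expressions stand for their expansions
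in $\ep_1,\ep_2$. One substitutes
$$
\frac{\ep_1\ep_2}{(e^{\ep_1t}-1)(e^{\ep_2t}-1)}
=\sum_{j\ge0}b_j(\ep_1,\ep_2)\,t^{j-2},
$$
where $b_j$ is a homogeneous polynomial of degree $j$ and $b_0=1$. One then
integrates or sums term by term, and continues each coefficient analytically
in $x$. The expansions are only asymptotic, so analyticity of the perturbative
part is to be understood in the sense of formal power series.

Thus $\ep_1\ep_2\gamma_{\ep_1,\ep_2}(x)$ is a power series in $\ep_1,\ep_2$.
Its constant term in the 4d theories is
$$
\phi(x)=\frac{d}{ds}\Big|_{s=0}\frac{\Lambda^sx^{2-s}}{(s-1)(s-2)}
=-\frac12x^2\log\frac x\Lambda+\frac34x^2 ,
$$
and in the 5d theory it is
$$
\phi(x)=-\frac\beta{12}x^3+\frac12x^2\log(\beta\Lambda)
+\frac1{\beta^2}\Li_3(e^{-\beta x}).
$$

\subsection{Nekrasov conjecture: perturbative part}

\begin{df}[perturbative parts]
For a function $\psi$ of $x$, and generic values of the parameters, put
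$$
\Sigma[\psi]=\sum_{i\ne j}\psi(a_j-a_i)-
\begin{cases}
0&\text{in theories (1) and (4)},\\
\sum_{i,\nu}\psi(a_i+m_\nu)&\text{in theory (2)},\\
\sum_{i\ne j}\psi(a_j-a_i+m)&\text{in theory (3)}.
\end{cases}
$$
The perturbative parts of the free energy and of the prepotential are
$$
\cF^\pert_{X_0}=\Sigma\bigl[uv(\gamma_{-w,u}+\gamma_{w,v})\bigr],\qquad
\cF_0^\pert=\Sigma[\phi].
$$
\end{df}

\begin{thm}[Nekrasov conjecture: perturbative part]\label{thm:pert}
In theories \textup{(1)--(4)}, $\cF^\pert_{X_0}$ is a power series in
$\ep_1,\ep_2$ with constant term $k\cF_0^\pert$.
\end{thm}

\begin{proof}
Fix $x$ and write $P(\ep_1,\ep_2)=\ep_1\ep_2\gamma_{\ep_1,\ep_2}(x)$. Then
$$
uv\bigl(\gamma_{-w,u}(x)+\gamma_{w,v}(x)\bigr)
=kP(-w,u)+u\,\frac{P(w,u-kw)-P(-w,u)}{w}.
$$
The numerator vanishes at $w=0$, so the right side is a power series with
constant term $k\phi(x)$. Now apply $\Sigma$.
\end{proof}

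Together with Corollary \ref{cor:inst}, this proves the Main Theorem.

\begin{rem}
Terms with $i=j$, which do not depend on $\va$, appear in
\cite[Definition 6.5]{GL} but not in the limits of \cite[Theorem 6.7]{GL}.
Those with argument $x=0$ have no expansion of the above kind, and we omit
them, as in \cite{GNY1}. Those with $x=m$ may be kept on both sides, since the
proof works term by term. The trilogarithm is absent from the formula
displayed in \cite[Theorem 6.7(4)]{GL}, but the definition of $\gamma$ forces
it.
\end{rem}

\appendix

\section{Admissible First Chern Classes}\label{sec:adm}

By \eqref{eqn:product}, $d$ is admissible whenever the finite sum $\sum l_L$,
taken over those $L$ with $c_1(L)=d$ that minimize $\delta(L)$, is nonzero at
the origin. If $r$ divides $d$, there is one such $L$. It has $T_L\fM=0$, and
$l_L(0,0)$ is a product of values $g(a_i)$, so $d$ is admissible. This
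includes $d=0$, and all $d$ when $r=1$. In theory (3) each $l_L$ equals $1$ at
$m=0$, so every $d$ is admissible for generic $m$.

\begin{pro}
If $d$ is not admissible, then $\cF^\inst_{X_0,d}$ is either undefined or not
analytic.
\end{pro}

\begin{proof}
If $Z^\inst_{X_0,d}=0$, it is undefined. Otherwise its coefficient of
$\Lambda^0$ is $-uv\log c_d$, where $c_d\ne0$ vanishes at the origin. Restrict
to a generic line through the origin, with coordinate $t$. The result is a
nonzero multiple of $t^2\log t$ plus an analytic function.
\end{proof}

\begin{ex}
Let $X$ be the Hirzebruch surface $\bF_3$, with invariant sections $\linf$ and
$\ell_0$ of self-intersection $3$ and $-3$. Take the pure theory with $r=2$
and $d=[\ell_0]$. The minimum $\delta(L)=3$ is attained by
$\cO_X(\ell_0)\oplus\cO_X$ and $\cO_X\oplus\cO_X(\ell_0)$. The representation
$-\chi(\cO_X(-\ell_0-\linf))$ is trivial of dimension one. The representation
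$-\chi(\cO_X(\ell_0-\linf))=H^1(\ell_0,N_{\ell_0/X})$ has weights $s_1=w-u$
and $s_2=2w-u$. With $a=a_1-a_2$, Lemma \ref{lm:chi} gives
$$
c_d=\frac{1}{a(s_1-a)(s_2-a)}-\frac1{a(s_1+a)(s_2+a)}
=\frac{-2(u+v)}{(s_1^2-a^2)(s_2^2-a^2)} .
$$
So $d$ is not admissible. Here $\cF^\inst_{X_0,d}$ contains the term
$-uv\log(u+v)$, which is unbounded in every neighborhood of the origin. Both
(a) and (b) of the Main Theorem would therefore be false for this $d$, while
Theorem \ref{thm:inst}(ii) still applies.
\end{ex}

\end{document}
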